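\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\ul{\underline}
\def\O{\mathcal{O}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{ex}{Example}
\newtheorem{opb}{Open problem}

\begin{document}
\title{\bf Transition fronts for bistable\\ reaction-diffusion equations\\
in general space-time heterogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional equation
$$\partial_tu=a(t,x)\partial_{xx}u+b(t,x)\partial_xu+f(t,x,u),$$
where $f$ is bistable and no periodicity or recurrence is imposed in either
variable. The model case is $\partial_tu=\partial_{xx}u+g(t,x)f_0(u)$, with $g$
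lying between two arbitrary positive constants. We prove that transition fronts
exist as soon as the basins of attraction of $0$ and $1$ are separated by a state
which is unstable in least mean. The heterogeneity need not be small, and it may
stop or reverse the fronts. An example shows that the instability condition is
sharp. We deduce the existence of random traveling waves in stationary media.
Finally, we bound the width of the interfaces in the Cauchy problem and show that
fronts survive perturbations of $f$.
\end{abstract}

\section{Introduction}

Our subject is the existence of front-like solutions of
\begin{equation}\label{eq}
\partial_tu=a(t,x)\partial_{xx}u+b(t,x)\partial_xu+f(t,x,u),\quad t\in\R,\ x\in\R,
\end{equation}
when $0$ and $1$ are both stable states. The example to keep in mind is
\begin{equation}\label{model}
\partial_tu=\partial_{xx}u+g(t,x)f_0(u),
\end{equation}
where $f_0\in C^2([0,1])$ satisfies, for some $\theta\in(0,1)$,
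\begin{equation}\label{f0}
\begin{gathered}
f_0(0)=f_0(\theta)=f_0(1)=0,\qquad f_0'(\theta)>0,\\
f_0<0\text{ in }(0,\theta),\qquad f_0>0\text{ in }(\theta,1).
\end{gathered}
\end{equation}

If $g$ is a positive constant, (\ref{model}) has a traveling wave connecting $1$
to $0$. It is unique up to translation and its speed has the sign of
$\int_0^1f_0$, see \cite{FM}.

For equations depending only on time, waves were constructed by Alikakos, Bates
and Chen \cite{ABC} in the periodic case, and by Shen in the almost periodic
\cite{S1} and general \cite{S3} cases. In spatially periodic media, Xin \cite{X}
obtained pulsating waves for nearly constant coefficients. This restriction was
later replaced by conditions on the intermediate periodic states, such as their
instability \cite{DGM,FZ,DHZ,GR}. All these works use the invariance of the
equation under a group of spatial translations. Spatial heterogeneity also brings
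a new phenomenon: it can block propagation \cite{LK}.

Without any invariance, the appropriate notion is the following one, due to
Berestycki and Hamel \cite{BH} and to Shen \cite{S2}. Solutions of (\ref{eq})
always take values in $[0,1]$, and they are called \emph{entire} if they are
defined for all $t\in\R$.

\begin{defi}
A \emph{transition front} is an entire solution $u$ for which there is a function
$X:\R\to\R$ such that
\begin{equation}\label{front}
\lim_{x\to-\infty}u(t,X(t)+x)=1,\quad\lim_{x\to+\infty}u(t,X(t)+x)=0,
\quad\text{uniformly in }t\in\R.
\end{equation}
\end{defi}

When $f_0$ is of ignition type and $g=g(x)$ lies between two positive constants,
transition fronts always exist. This is the theorem of Nolen and Ryzhik \cite{NoR}
and of Mellet, Roquejoffre and Sire \cite{MRS}. For KPP nonlinearities the same
statement is false \cite{NRRZ}; see also \cite{LXZZ} for unbounded widths in almost
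periodic media.

The bistable case is less well understood. Vakulenko and Volpert \cite{VV} treated
small perturbations of a homogeneous equation. The result closest to ours is due to
Zlato\v{s} \cite{Z}. He proved existence, uniqueness and stability of fronts for
reactions $f(x,u)$ or $f(t,u)$ which satisfy a quantitative condition and lie above
a homogeneous reaction with positive integral. For (\ref{model}), up to exchanging
the roles of $0$ and $1$, this requires
\begin{equation}\label{unbal}
(\sup g)\int_0^\theta f_0+(\inf g)\int_\theta^1f_0>0.
\end{equation}
Condition (\ref{unbal}) forces the front to advance with a positive speed. It
limits the oscillation of $g$ and never holds if $\int_0^1f_0=0$. Zlato\v{s} also
found periodic bistable reactions, with a variable intermediate zero, which have no
transition front. Some structural hypothesis is therefore unavoidable.

In general media there is a natural candidate for a front, namely a limit of
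solutions issued from step functions (Shen \cite{S2}, Nadin \cite{N}). What is
missing is a bound on its width. In the theory of random traveling waves of
\cite{S2}, the existence of a solution with bounded width is an assumption. As far
as we know, it has remained open whether (\ref{model}) has a transition front for
every $g$ lying between two positive constants, even if $g=g(x)$.

Our purpose is threefold.
\begin{itemize}
\item Answer this question affirmatively, within a class of equations (\ref{eq})
depending arbitrarily on both $t$ and $x$.
\item Identify the sharp amount of instability required of the intermediate state.
\item Draw the consequences for random media and for the Cauchy problem.
\end{itemize}

The starting point is an idea of Nadin and Rossi \cite{NR}, introduced for time
heterogeneous KPP equations and pursued in \cite{NR2}. A growth rate with positive
\emph{least mean} becomes pointwise positive after adding the derivative of a
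bounded function, and this yields growing subsolutions with compact support. We
apply it at the intermediate state $\theta$, in order to prevent $u$ from
developing a long plateau there. It cannot be applied directly: $u-\theta$ changes
sign along a curve on which we have no information, and which may sweep across the
support of any subsolution. We therefore multiply a large number of these
subsolutions, each in its own variable, and compare the product with a determinant
of solutions.

\section{Statement of the results}

\subsection{Hypotheses}

Following \cite{NR}, the \emph{least mean} of a bounded function $m$ over $J=\R$
or $J=(0,+\infty)$ is
$$\ul m:=\sup_{\ell>0}\,\inf_{t\in J}\frac1\ell\int_t^{t+\ell}m(s)\,ds.$$

\begin{hyp}\label{H}\mbox{}
\begin{itemize}
\item[(H1)] $a,b\in W^{2,\infty}(\R^2)$ and $\inf a>0$. The functions $f$ and
$\partial_uf$ are bounded and Lipschitz continuous in $\R^2\times[0,1]$, and
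$f(t,x,0)=f(t,x,1)=0$.
\item[(H2)] There is an entire solution $\theta=\theta(t,x)$, with
$0<\inf\theta\le\sup\theta<1$, which separates the basins of $0$ and $1$. That is,
for all $\eta,\e>0$ there exists $T>0$ such that, for every $s\in\R$ and every
solution $u$ starting at time $s$,
\begin{align*}
u(s,\cdot)\ge\theta(s,\cdot)+\eta\ &\Longrightarrow\ u(s+T,\cdot)\ge1-\e,\\
u(s,\cdot)\le\theta(s,\cdot)-\eta\ &\Longrightarrow\ u(s+T,\cdot)\le\e.
\end{align*}
\item[(H3)] $\ul\mu>0$, where
$$\mu(t):=\inf_{x\in\R}\Big(\partial_uf(t,x,\theta(t,x))-\frac{b^2(t,x)}{4a(t,x)}\Big).$$
\end{itemize}
\end{hyp}

Conditions (H2) and (H3) are a space dependent version of the notion of bistability
used in \cite{S3}. They do not favor either of the two stable states. They are
checked for several equations in Section \ref{sec:ex}.

\subsection{Existence of transition fronts}

The fronts we construct are the steepest entire solutions, in a sense which goes
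back to \cite{S2,DGM,N}.

\begin{defi}
An entire solution $U$ is \emph{critical} if there exist no entire solution $v$,
time $t$ and points $x_1<x_2$ such that $(U-v)(t,x_1)<0<(U-v)(t,x_2)$.
\end{defi}

\begin{thm}\label{main}
Under Hypothesis \ref{H}, for every $(\tau,\xi)\in\R^2$ there is exactly one
critical solution $U^{\tau,\xi}$ which equals $\theta$ at $(\tau,\xi)$. Moreover:

1) $U^{\tau,\xi}$ is a transition front. At each time $t$ it equals $\theta$ at a
single point $X(t)$, and the limits (\ref{front}) are uniform in $t$, $\tau$ and
$\xi$.

2) Any two of these fronts are identical or strictly ordered. There is a bounded
continuous function $V$ on $\R^2$ such that all their positions satisfy
$X'=V(t,X)$.
\end{thm}

\begin{cor}\label{cor:model}
Let $f_0$ satisfy (\ref{f0}) and let $g$ be bounded and Lipschitz continuous. If
$t\mapsto\inf_xg(t,x)$ has positive least mean, in particular if $\inf g>0$, then
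(\ref{model}) admits a transition front.
\end{cor}

The threshold in (H3) cannot be lowered.

\begin{prop}\label{sharp}
Let $\beta>0$ and let $g=g(t)$ be bounded and Lipschitz continuous, with
$\inf g>0$. The equation
\begin{equation}\label{eq:sharp}
\partial_tu=\partial_{xx}u-2\beta\tanh(\beta x)\,\partial_xu+4g(t)\,u(1-u)(u-\tfrac12)
\end{equation}
satisfies (H1) and (H2), with $\theta=\frac12$ and $\mu=g-\beta^2$. If $\ul\mu<0$,
the conclusion of Theorem \ref{main} fails. If
$\liminf_{s\to-\infty}\int_s^0\mu=-\infty$, there is no transition front at all.
\end{prop}

For (\ref{eq:sharp}), condition (H3) reads $\|b\|_\infty<2\sqrt{\ul g}$. The
right-hand side is the threshold found in \cite{NR} for the speeds of KPP waves
with growth rate $g$, which is here the growth rate at $\theta$.

The existence of fronts does not hinge on having an exact separating solution.

\begin{thm}\label{pert}
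Assume Hypothesis \ref{H}, and that $-\sup_x\partial_uf(t,x,0)$ and
$-\sup_x\partial_uf(t,x,1)$ have positive least means. Then there is $\sigma>0$
such that (\ref{eq}) still admits a transition front when $f$ is replaced by any
$\tilde f$ satisfying (H1) and $\|\partial_u\tilde f-\partial_uf\|_\infty\le\sigma$.
\end{thm}

Let us compare these statements with \cite{Z}. We allow joint dependence on $t$ and
$x$, heterogeneous diffusion and drift, and we need nothing like (\ref{unbal}). On
the other hand, \cite{Z} covers ignition reactions and others for which no
separating solution is known, and it proves stability, which we do not. Our
uniqueness statement concerns critical solutions only.

\subsection{Application to random and to time independent media}

Let $(\Omega,\mathcal F,\mathbb P)$ be a probability space with a measurable group
$(\pi_{s,y})_{(s,y)\in\R^2}$ of measure-preserving maps. Suppose that
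$a,b,f,\theta$ depend measurably on $\omega\in\Omega$ and are stationary:
$a(t+s,x+y,\omega)=a(t,x,\pi_{s,y}\omega)$, and likewise for the others. The next
result provides random traveling waves, of the type introduced in \cite{S2}.

\begin{cor}\label{random}
If Hypothesis \ref{H} holds for every $\omega$, there are measurable functions
$\Phi:\R\times\Omega\to(0,1)$ and $\tilde V:\Omega\to\R$ such that, for every
$\omega$, the front $U^{0,0}$ and its position satisfy
$$U^{0,0}(t,x)=\Phi\big(x-X(t),\pi_{t,X(t)}\omega\big),\qquad
X'(t)=\tilde V\big(\pi_{t,X(t)}\omega\big).$$
\end{cor}

In time independent media, there is an alternative between blocking and complete
propagation.

\begin{cor}\label{auton}
Assume Hypothesis \ref{H}, with $a,b,f,\theta$ independent of $t$. Then either
(\ref{eq}) has a stationary transition front, or the $U^{\tau,\xi}$ are the time
translates of a single front, which is strictly monotone in $t$ and whose position
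is a bijection of $\R$.
\end{cor}

\subsection{Interfaces in the Cauchy problem}

General initial data may produce several interfaces, which the medium can keep
apart. Each of them stays sharp.

\begin{thm}\label{cauchy}
Assume Hypothesis \ref{H}. Let $u$ be the solution for $t>0$ with a continuous
initial datum $u_0$ such that $\liminf_{|x|\to\infty}|u_0(x)-\theta(0,x)|>0$. Then,
for large $t$, the set $\Gamma(t):=\{x:u(t,x)=\theta(t,x)\}$ consists of a fixed
number $n\ge0$ of points, moving with bounded speed. For every $\e>0$ there is
$\Lambda$, depending only on $\e$, $n$ and the equation, such that for large $t$
$$\operatorname{dist}(x,\Gamma(t))>\Lambda\ \Longrightarrow\
\min\big(u(t,x),1-u(t,x)\big)\le\e.$$
\end{thm}

\begin{opb}
Under Hypothesis \ref{H}, does a solution issued from a step function approach the
family of critical fronts as $t\to+\infty$?
\end{opb}

\subsection{Examples}\label{sec:ex}

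\begin{ex}\label{ex1}
\emph{The model equation.}
Consider (\ref{model}) and suppose that $m(t):=\inf_xg(t,x)$ satisfies $\ul m>0$.
Let $\Theta'=f_0(\Theta)$ in $\R$, with $\Theta(0)=\theta+\eta<1$. Then
$\Theta(\int_s^tm)$ is a subsolution, and it tends to $1$ as $t-s\to+\infty$,
uniformly in $s$. Together with the symmetric argument below $\theta$, this gives
(H2). Since $\mu=f_0'(\theta)m$, (H3) holds too. Thus Corollary \ref{cor:model}
follows from Theorem \ref{main}.
\end{ex}

\begin{ex}
\emph{Arbitrary diffusion.}
Let $a$ and $f$ satisfy (H1), and let $b=0$. Suppose that, for some constant
$\theta$, we have $\sup_{t,x}f<0$ for $u\in(0,\theta)$, $\inf_{t,x}f>0$ for
$u\in(\theta,1)$, and $\inf_{t,x}\partial_uf(t,x,\theta)>0$. Then (H3) is
immediate, and (H2) follows by comparison with autonomous ODEs. The diffusion term
$\partial_x(a(x)\partial_xu)$ reduces to this case in the variable
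$\int_0^xdy/a(y)$.
\end{ex}

\begin{ex}
\emph{A separating solution which is not a zero of $f$.}
Let $b=0$ and $f=u(1-u)(u-\alpha(t))$, where $\alpha$ is Lipschitz continuous and
$0<\inf\alpha\le\sup\alpha<1$. The interval $[\inf\alpha,\sup\alpha]$ is backward
invariant for $v'=f(t,v)$, so it contains an entire solution $\theta(t)$. Any other
solution $0<v<1$ satisfies
$$\Big(\ln\frac v{1-v}-\ln\frac\theta{1-\theta}\Big)'=v-\theta,$$
which yields (H2). Furthermore, $\mu=\theta(1-\theta)+(\ln[\theta(1-\theta)])'$.
The last term is the derivative of a bounded function, hence $\ul\mu>0$ whatever
the sign of $\mu$. By Theorem \ref{pert}, fronts persist if a small Lipschitz
function of $(t,x)$ is added to $\alpha$.
\end{ex}

\section{Proof of the existence and non-existence results}

We fix $a_0:=\inf a$ and
$M:=\|a\|_\infty+\|b\|_\infty+\|\partial_uf\|_\infty+1$. A linear equation
\begin{equation}\label{lin}
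\partial_tw=a\,\partial_{xx}w+b\,\partial_xw+c\,w,\quad t>s,\ x\in\R,
\end{equation}
whose coefficients $a,b$ need not be those of (\ref{eq}), is called
\emph{admissible} if $a,b\in W^{2,\infty}(\R^2)$, $c$ is locally Lipschitz
continuous, $a\ge a_0$ and $a+|b|+|c|\le M$. The difference of two solutions of
(\ref{eq}) solves an admissible equation. In particular, so does
\begin{equation}\label{w}
w:=u-\theta,\qquad\text{with}\quad
c=\int_0^1\partial_uf(t,x,\theta+\lambda w)\,d\lambda.
\end{equation}

We write $Z(\varphi)$ for the number of sign changes of a function $\varphi$ on
$\R$. The bound $Z\le n$ is preserved by pointwise limits. A zero of $w(t,\cdot)$
is \emph{simple} if $\partial_xw\ne0$ there, and \emph{multiple} otherwise. The
facts we need about zeros are collected in the Appendix.

We will also use the following localization estimate. Let $z$ be a bounded solution
of an admissible equation, with $z(s,\cdot)\ge-1$ in $\R$ and $z(s,\cdot)\ge\eta$
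in $[x_0-r,x_0+r]$, where $0\le\eta\le1$. Then
\begin{equation}\label{loc}
z(t,x_0)\ge\eta e^{-M(t-s)}-4e^{M(t-s)-r}\qquad\text{for }t>s.
\end{equation}
Indeed, $\eta e^{-M(t-s)}-4e^{M(t-s)-r}\cosh(x-x_0)$ is a subsolution which lies
below $z$ at time $s$.

\subsection{Least mean and compactly supported subsolutions}

The first lemma is the half of \cite[Lemma 3.2]{NR} that we need.

\begin{lem}\label{corr}
Let $m$ be bounded and continuous on $\R$ or on $[0,+\infty)$, and let
$\lambda<\ul m$. There is a bounded $C^1$ function $A$ such that $A'+m\ge\lambda$.
\end{lem}

\begin{proof}
Choose $\ell$ such that $\frac1\ell\int_t^{t+\ell}m\ge\lambda$ for all $t$. The
bounded function $A(t):=\frac1\ell\int_t^{t+\ell}(t+\ell-s)m(s)\,ds$ satisfies
$A'(t)+m(t)=\frac1\ell\int_t^{t+\ell}m$.
\end{proof}

The second lemma plays the role of the function from \cite{BHR} which is used in
\cite{NR}.

\begin{lem}\label{bump}
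For $\gamma>0$, there exist $R>0$ and $\phi\in C^2(\R)$, depending only on
$\gamma,a_0,M$, such that $\phi>0$ in $(-R,R)$, $\phi=0$ elsewhere,
$\phi\le\phi(0)=1$ and, for every admissible equation,
$$a\phi''+b\phi'+\Big(\frac{b^2}{4a}+\gamma\Big)\phi\ge0.$$
The same inequality holds for the translates of $\phi$.
\end{lem}

\begin{proof}
Let $\phi(x):=\cos^p(\frac{\pi x}{2R})$ in $(-R,R)$, with $p\ge3$, and set
$h:=\phi'/\phi$. Then
$$\frac{a\phi''+b\phi'}\phi+\frac{b^2}{4a}
=a\Big(1-\frac1p\Big)h^2+bh+\frac{b^2}{4a}-\frac{ap\pi^2}{4R^2}
\ge-\frac{M^2}{4a_0(p-1)}-\frac{Mp\pi^2}{4R^2}.$$
It suffices to take first $p$ and then $R$ large.
\end{proof}

\subsection{A Liouville-type result for sign-changing solutions}

The next statement is the core of the paper. It says that instability on a long
enough interval cannot be offset by a bounded number of sign changes. The link
between sign changes and growth rates is familiar from the Floquet theory of
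\cite{CLM}, and the determinant in the proof is that of Karlin and McGregor
\cite{KM}.

\begin{prop}\label{liouville}
Let $n\ge0$ be an integer and $\gamma>0$. There exists $L>0$, depending only on
$n,\gamma,a_0,M$, with the following property. Consider an admissible equation in
$(0,+\infty)\times\R$ such that
$$\nu(t):=\min_{|x|\le L}\Big(c-\frac{b^2}{4a}\Big)(t,x)\qquad\text{satisfies}
\qquad\ul\nu>2\gamma.$$
If $w$ is a bounded solution and $Z(w(t,\cdot))\le n$ for all $t>0$, then
$w\equiv0$.
\end{prop}

\begin{proof}
Set $q:=n+2$ and fix an integer $k\ge q$ such that
\begin{equation}\label{k}
k\gamma>(q-1)M.
\end{equation}
With $R,\phi$ given by Lemma \ref{bump}, define
$$L:=kR,\qquad y_j:=-L+(2j-1)R,\qquad\phi_j:=\phi(\cdot-y_j),\qquad j=1,\dots,k.$$
The intervals $\{\phi_j>0\}$ are disjoint, arranged from left to right, and
contained in $[-L,L]$. Assume that $w\not\equiv0$.

\emph{Step 1: perturbations which create no sign change.}
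By Lemma \ref{zeros2}, there is a time at which the zeros of $w$ in $[-L-1,L+1]$
are finitely many and simple. We take it as the new origin of time, which does not
decrease $\ul\nu$. Adding to $w(0,\cdot)$ a function which is supported in $[-L,L]$
and small in $C^1$ does not alter its number of sign changes. Let $z_j$ be the
solution of (\ref{lin}) with $z_j(0,\cdot)=\phi_j$, so that $0\le z_j\le e^{Mt}$.
By Lemma \ref{zeros1}(i), there is $\rho>0$ such that
\begin{equation}\label{few}
Z\Big(w(t,\cdot)+\sum_{j=1}^k\alpha_jz_j(t,\cdot)\Big)\le n
\qquad\text{for all }t>0,\ \alpha\in\R^k,\ |\alpha|\le\rho.
\end{equation}

\emph{Step 2: growth of the determinant.}
In the cone $\mathcal C:=\{x_1<\dots<x_k\}\subset\R^k$, the function
$D(t,x_1,\dots,x_k):=\det\big(z_j(t,x_i)\big)_{i,j}$ solves
\begin{equation}\label{keq}
\partial_tD=\sum_{i=1}^k\Big(a(t,x_i)\partial_{x_ix_i}D+b(t,x_i)\partial_{x_i}D
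+c(t,x_i)D\Big),
\end{equation}
because each term of its expansion does. It vanishes on $\partial\mathcal C$, where
two rows coincide. At $t=0$, by the ordering of the supports, only the identity
permutation contributes, so $D=\prod_i\phi_i(x_i)$ in $\mathcal C$.

Lemma \ref{corr} provides a bounded function $A$ with $A(0)=0$ and
$A'+\nu\ge2\gamma$. By Lemma \ref{bump}, the functions
$\psi_j(t,x):=e^{\gamma t-A(t)}\phi_j(x)$ satisfy
$$\partial_t\psi_j=(\gamma-A')\psi_j\le(\nu-\gamma)\psi_j
\le a\,\partial_{xx}\psi_j+b\,\partial_x\psi_j+c\,\psi_j
\quad\text{in }(0,+\infty)\times\R.$$
Since they are nonnegative, $\prod_i\psi_i(t,x_i)$ is a subsolution of (\ref{keq}).
It vanishes on $\partial\mathcal C$ and equals $D$ at $t=0$. Both functions are
bounded on bounded time intervals, so the comparison principle gives
$D\ge\prod_i\psi_i(t,x_i)$ in $\mathcal C$. Hence the $k\times k$ matrix
$P(t):=\big(z_j(t,y_i)\big)_{i,j}$ satisfies
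$$\det P(t)\ge e^{k\gamma t-k\|A\|_\infty}.$$
Let $\sigma_1(t)\ge\dots\ge\sigma_k(t)$ be its singular values. We have
$\sigma_1\le ke^{Mt}$ and $\det P\le\sigma_1^{q-1}\sigma_q^{k-q+1}$. It follows
from (\ref{k}) that
\begin{equation}\label{sing}
\sigma_q(t)\to+\infty\quad\text{as }t\to+\infty.
\end{equation}

\emph{Step 3: too many sign changes.}
For given $t$, let $Q$ be the $k\times q$ matrix whose orthonormal columns are the
first $q$ left singular vectors of $P(t)$. Every vector $Q\zeta$, $\zeta\in\R^q$,
can be written as $P(t)\alpha$ with $|\alpha|\le|\zeta|/\sigma_q(t)$.

By the Cauchy--Binet formula, the squares of the $q\times q$ minors of $Q$ add up
to $1$. So there are rows $i_1<\dots<i_q$ forming a matrix $Q'$ with
$|\det Q'|\ge\binom kq^{-1/2}$. The singular values of $Q'$ are at most $1$, whence
$\|Q'^{-1}\|\le\binom kq^{1/2}$.

Set $K:=\|w\|_\infty+1$ and define $\zeta$ by $(Q'\zeta)_r=(-1)^rK$ for
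$r=1,\dots,q$. The corresponding $\alpha$ satisfies
$$\sum_{j=1}^k\alpha_jz_j(t,y_{i_r})=(-1)^rK,\qquad
|\alpha|\le\frac{K\sqrt q}{\sigma_q(t)}\binom kq^{1/2}.$$
By (\ref{sing}), $|\alpha|\le\rho$ if $t$ is large. But $w+\sum_j\alpha_jz_j$ has
alternating signs at the $n+2$ points $(t,y_{i_r})$. This contradicts (\ref{few}).
\end{proof}

\subsection{Uniform transversality and width of the interfaces}

From now on Hypothesis \ref{H} is in force, unless otherwise stated, and $w$ is
given by (\ref{w}). Constants may depend on the equation.

\begin{prop}\label{trans}
For every $n\ge0$ there is $\kappa_n>0$ such that, for every $\eta>0$, there is
$T\ge1$ with the following property. Let $u$ be a solution for $t>s$ such that
$w(t,\cdot)$ has at most $n$ zeros, all simple, for each $t>s$. If $x_0\in\R$
satisfies
\begin{equation}\label{seed}
\max_{|x-x_0|\le1/\eta}|w(t_0,x)|\ge\eta
\end{equation}
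with $t_0=s+1$, then $(|w|+|\partial_xw|)(t,x_0)\ge\kappa_n$ for all $t\ge s+T$.
\end{prop}

It is essential that $\kappa_n$ does not depend on $\eta$.

\begin{proof}
Let $\gamma:=\ul\mu/5$ and choose $\ell$ such that
$\int_t^{t+\ell}\mu\ge4\gamma\ell$ for all $t$. Let $L$ be given by Proposition
\ref{liouville}. By (\ref{w}) and (H1), there is $\delta>0$ such that
\begin{equation}\label{small}
|w(t,x)|\le\delta\quad\Longrightarrow\quad
\Big(c-\frac{b^2}{4a}\Big)(t,x)\ge\mu(t)-\gamma.
\end{equation}
Set $N(t):=\max_{|x-x_0|\le L}|w(t,x)|$.

The constants in the three steps below are independent of $u$, $s$ and $x_0$. Each
step is proved by contradiction, using the following compactness property. Take
solutions $u_j$ as in the statement, defined for $t>s_j$, points $x_j$ and times
$t_j\ge s_j+1$. By the Schauder estimates, a subsequence of
$w_j(t_j+\cdot,x_j+\cdot)$ converges in $C^{1,2}_{loc}((-1,+\infty)\times\R)$, and
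the translated coefficients converge locally uniformly. The limit $w_\infty$ is a
bounded solution of an admissible equation, and $Z(w_\infty(t,\cdot))\le n$.

\emph{Step 1. There is $T_\eta$ such that, if (\ref{seed}) holds for some
$t_0\ge s+1$, then $N>\delta$ somewhere in $[t_0,t_0+T_\eta]$.}
Otherwise we find a sequence for which (\ref{seed}) holds at $(t_j,x_j)$ and
$N_j\le\delta$ in $[t_j,t_j+j]$. Then $w_\infty(0,\cdot)\not\equiv0$. By
(\ref{small}), the function $\nu$ associated with the limiting equation satisfies
$\int_t^{t+\ell}\nu\ge3\gamma\ell$ for all $t>0$. This contradicts Proposition
\ref{liouville}.

\emph{Step 2. There is $\kappa'>0$ such that, if $N(t_0)\ge\delta$ for some
$t_0\ge s+1$, then $N\ge\kappa'$ in $[t_0,+\infty)$.}
Otherwise we find a sequence and times $t_j'>t_j\ge s_j+1$ such that
$$N_j(t_j)=\delta,\qquad N_j\le\delta\ \text{ in }[t_j,t_j'],\qquad N_j(t_j')\to0.$$
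Step 1, applied with $\eta=\min(\delta,1/L)$, shows that $t_j'-t_j$ is bounded.
Hence $w_\infty\not\equiv0$, while $w_\infty(t,\cdot)$ vanishes in $[-L,L]$ for
some $t\ge0$. This contradicts Lemma \ref{zeros1}(ii).

\emph{Step 3. There is $\kappa_n>0$ such that, if $t\ge s+1$ and $N(t)\ge\kappa'$,
then $(|w|+|\partial_xw|)(t,x_0)\ge\kappa_n$.}
Otherwise we obtain a limit $w_\infty\not\equiv0$ with a multiple zero at the
origin. Since the $w_j$ have only simple zeros, this contradicts Lemma
\ref{zeros2}.

The three steps give the result with $T=1+T_\eta$.
\end{proof}

We now turn transversality into a bound on the width. If $\varphi\in C^1(\R)$
satisfies $|\varphi|+|\varphi'|\ge\kappa$ in $\R$, then
\begin{equation}\label{elem}
|\varphi(x)|<\kappa/2\quad\Longrightarrow\quad
\varphi\text{ has a zero in }(x-1,x+1).
\end{equation}
Indeed, moving from $x$ in the direction in which $|\varphi|$ decreases, we keep
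$|\varphi'|>\kappa/2$ until a zero is reached.

\begin{lem}\label{width}
Let $u$ be a solution for $t>t_0-1$ such that $|w|+|\partial_xw|\ge\kappa>0$ in
$[t_0,+\infty)\times\R$. Then the zeros of $w$ in this set lie on $C^1$ curves
$x=X(t)$, defined for all $t\ge t_0$, with $|X'|\le C_\kappa$. For every $\e>0$
there are $T,\Lambda$ such that, for $t\ge t_0+T$,
\begin{align*}
w(t,\cdot)>0\text{ in }[x-\Lambda,x+\Lambda]\ &\Longrightarrow\ u(t,x)\ge1-\e,\\
w(t,\cdot)<0\text{ in }[x-\Lambda,x+\Lambda]\ &\Longrightarrow\ u(t,x)\le\e.
\end{align*}
Here $C_\kappa$ depends only on $\kappa$, and $T,\Lambda$ only on $\kappa$ and $\e$.
\end{lem}

\begin{proof}
The Schauder estimates bound $\partial_tw$ for $t\ge t_0$, independently of $u$.
By the implicit function theorem, the zeros lie on curves whose slope
$-\partial_tw/\partial_xw$ is bounded. These curves can therefore be continued in
both time directions.

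Let $\eta:=\min(\kappa/2,\inf\theta,1-\sup\theta)$ and let $T$ be given by (H2) for
$\eta$ and $\e/2$. Choose $r$ such that $4e^{MT-r}\le\e/2$ and set
$\Lambda:=r+1+C_\kappa T$. Suppose that $w(t,\cdot)>0$ in $[x-\Lambda,x+\Lambda]$.
No curve of zeros meets $[t-T,t]\times[x-r-1,x+r+1]$, so $w>0$ there. By
(\ref{elem}), $w(t-T,\cdot)\ge\eta$ in $[x-r,x+r]$. Let $v$ be the solution equal
to $\theta+\eta$ at time $t-T$. Estimate (\ref{loc}), applied to $u-v$, gives
$u(t,x)\ge v(t,x)-\e/2\ge1-\e$. The other implication is symmetric.
\end{proof}

\subsection{Construction of the fronts when $\ul\mu>0$}

Let $\O_\kappa$ be the set of functions $\varphi\in C^1(\R)$ which satisfy
$|\varphi|+|\varphi'|\ge\kappa$, have exactly one zero, and are positive to its
left and negative to its right.

\begin{lem}\label{one}
For every $\eta\in(0,1)$ there is $T\ge1$ with the following property. Let $u$ be a
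solution whose datum at time $s$ is piecewise continuous and satisfies, for some
$y\in\R$,
$$(y-x)\,w(s,x)\ge0\ \text{ for }x\in\R,\qquad
|w(s,x)|\ge\eta\ \text{ for }|x-y|\ge1.$$
Then $w(t,\cdot)\in\O_{\kappa_1}$ for all $t\ge s+T$.
\end{lem}

\begin{proof}
By (\ref{loc}), $w(t,\cdot)$ is positive near $-\infty$ and negative near
$+\infty$, locally uniformly in $t$. By Lemma \ref{zeros1}(i), it changes sign
exactly once. Outside a discrete set of times its zeros are simple (Lemma
\ref{zeros2}), hence there is exactly one. Since a multiple zero would make the
number of zeros drop, $w(t,\cdot)$ has a single simple zero for every $t>s$.

Using (\ref{loc}) again, $|w(s+1,x)|\ge\eta e^{-M}/2$ as soon as $|x-y|$ exceeds a
constant depending on $\eta$. Thus (\ref{seed}) holds at time $s+1$ for every
$x_0$, with a smaller constant depending only on $\eta$. We conclude by Proposition
\ref{trans}.
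\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Ordering and uniqueness.}
Let $U\not\equiv\tilde U$ be critical solutions. By definition, $U-\tilde U$ does
not change sign at any fixed time. Suppose for instance that it is nonnegative and
not identically zero at time $t_1$. By the comparison principle, it cannot be
nonpositive at an earlier time. So it is nonnegative and not identically zero at
all times $t\le t_1$, and the strong maximum principle gives $U>\tilde U$ in
$\R^2$. In particular, at most one critical solution equals $\theta$ at
$(\tau,\xi)$.

\emph{Existence.}
For $s<\tau$, let $u^{s,y}$ be the solution equal to $\mathbf 1_{(-\infty,y)}$ at
time $s$. The map $y\mapsto u^{s,y}(\tau,\xi)$ is continuous and increasing. By
(\ref{loc}), it tends to $0$ at $-\infty$ and to $1$ at $+\infty$. Hence there is a
unique $y(s)$ such that $u_s:=u^{s,y(s)}$ equals $\theta$ at $(\tau,\xi)$.

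As $s\to-\infty$, a subsequence of $u_s$ converges in $C^{1,2}_{loc}(\R^2)$ to an
entire solution $U$. If $v$ is any entire solution, then at time $s$ the function
$u_s-v$ is nonnegative to the left of $y(s)$ and nonpositive to its right. By Lemma
\ref{zeros1}(i), it never takes a negative value to the left of a positive one.
This passes to the limit, so $U$ is critical. We set $U^{\tau,\xi}:=U$. By
uniqueness, the whole family converges:
\begin{equation}\label{pullback}
U^{\tau,\xi}=\lim_{s\to-\infty}u^{s,y(s)}.
\end{equation}

\emph{Bounded width.}
By Lemma \ref{one}, there is $T$ such that $(u_s-\theta)(t,\cdot)\in\O_{\kappa_1}$
for $t\ge s+T$. Let $X_s(t)$ be its zero. For $s\le\tau-T$ we have $X_s(\tau)=\xi$
and, by Lemma \ref{width}, $|X_s'|\le C_{\kappa_1}$. Along a subsequence, $X_s$
converges locally uniformly to a function $X$.

The function $w=U-\theta$ is nonnegative for $x\le X(t)$, nonpositive for
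$x\ge X(t)$, and satisfies $|w|+|\partial_xw|\ge\kappa_1$. A zero other than $X(t)$
would be a local extremum, which is excluded. So $w(t,\cdot)\in\O_{\kappa_1}$ for
all $t\in\R$. Lemma \ref{width}, in which $t_0$ is now arbitrary, gives
(\ref{front}) uniformly in $t$, $\tau$ and $\xi$.

\emph{Law of motion.}
Define
$$V(\tau,\xi):=-\frac{\partial_t(U^{\tau,\xi}-\theta)}
{\partial_x(U^{\tau,\xi}-\theta)}(\tau,\xi),$$
so that $|V|\le C_{\kappa_1}$. By uniqueness, $U^{\tau,\xi}=U^{t,X(t)}$ for every
$t$, whence $X'=V(t,X)$. Finally, a locally uniform limit of critical solutions of
(\ref{eq}) is critical. Uniqueness and the Schauder estimates then show that
$(\tau,\xi)\mapsto U^{\tau,\xi}$ is continuous with values in
$C^{1,2}_{loc}(\R^2)$. Therefore $V$ is continuous.
\end{proof}

\subsection{Non-existence when $\ul\mu<0$}

\begin{proof}[Proof of Proposition \ref{sharp}]
Set $b(x):=-2\beta\tanh(\beta x)$ and $f_0(u):=4u(1-u)(u-\frac12)$. Then
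$f_0'\le f_0'(\frac12)=1$ and $\mu=g-\beta^2$. Condition (H2) is obtained as in
Example \ref{ex1}.

There is a constant $C$ such that $|\partial_xu|\le C$ for all entire solutions
$u$. The function $v:=\partial_xu$ solves
$$\partial_tv=\partial_{xx}v+\partial_x(bv)+g(t)f_0'(u)v.$$
Since $h(x):=\cosh(\beta x)$ satisfies $h''+(bh)'=-\beta^2h$, the function
$Ce^{\int_s^t\mu}h(x)$ is a supersolution of this linear equation. Hence
\begin{equation}\label{flat}
|\partial_xu(t,x)|\le C\exp\Big(\int_s^t\mu\Big)\cosh(\beta x)\qquad
\text{for all }s<t,\ x\in\R.
\end{equation}
If $\ul\mu<0$, there are $s_j<t_j$ with $\int_{s_j}^{t_j}\mu\to-\infty$. By
(\ref{flat}), any entire solutions $u_j$ with $u_j(t_j,0)=\frac12$ satisfy
$u_j(t_j,\cdot)\to\frac12$ locally uniformly. This is incompatible with part 1) of
Theorem \ref{main}. If $\liminf_{s\to-\infty}\int_s^0\mu=-\infty$, then
(\ref{flat}) shows that every entire solution is independent of $x$.
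\end{proof}

\section{The random and the time independent cases}

\begin{proof}[Proof of Corollary \ref{random}]
Translation by $(\tau,\xi)$ maps the critical solutions associated with $\omega$
onto those associated with $\pi_{\tau,\xi}\omega$. By uniqueness,
$$U^{\tau,\xi}(\tau+t,\xi+x,\omega)=U^{0,0}(t,x,\pi_{\tau,\xi}\omega),\qquad
V(\tau,\xi,\omega)=V(0,0,\pi_{\tau,\xi}\omega).$$
Set $\Phi(x,\omega):=U^{0,0}(0,x,\omega)$ and $\tilde V(\omega):=V(0,0,\omega)$.
Both formulas in the statement follow from $U^{0,0}=U^{t,X(t)}$.

The solutions $u^{s,y}$ of the Cauchy problem are measurable in $\omega$, and
continuous and increasing in $y$. Hence $y(s)$ and $u^{s,y(s)}$ are measurable. By
(\ref{pullback}), so are $\Phi$ and $\tilde V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{auton}]
The time translates of a critical solution $U$ are critical. Thus $V=V(\xi)$ and,
for each $h>0$, the function $U(\cdot+h,\cdot)-U$ does not change sign in $\R^2$.
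Neither does $\partial_tU$, which solves the linearized equation. By the strong
maximum principle and uniqueness for the Cauchy problem, $\partial_tU$ vanishes
either everywhere or nowhere.

If $V(\xi)=0$ for some $\xi$, then $U^{0,\xi}$ is therefore stationary. Otherwise
$V$ is continuous, bounded and of constant sign. The position $X$ of $U^{0,0}$,
which solves $X'=V(X)$, is then a bijection of $\R$. By uniqueness, every
$U^{\tau,\xi}$ is a time translate of $U^{0,0}$.
\end{proof}

\section{The Cauchy problem and perturbed equations}

\begin{proof}[Proof of Theorem \ref{cauchy}]
By (\ref{loc}), on each bounded time interval $|w|$ is bounded away from $0$
outside a bounded set of $x$. By Lemma \ref{zeros1}(ii), the number of zeros of
$w(t,\cdot)$ is finite and nonincreasing for $t>0$. It is thus equal to a constant
$n$ for $t$ larger than some $s>0$, and all the zeros are then simple. Moreover,
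(\ref{seed}) holds at time $s+1$ for every $x_0$, with the same $\eta$. Proposition
\ref{trans} gives $|w|+|\partial_xw|\ge\kappa_n$ in $\R$ for all large $t$. The
result follows from Lemma \ref{width}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pert}]
Observe that $|\tilde f-f|\le\sigma\min(u,1-u)$. We take $\sigma\le1$, so that
(\ref{loc}) also applies to differences of solutions of the perturbed equation.

\emph{Step 1: stability of $0$ and $1$.}
Let $m(t):=-\sup_x\partial_uf(t,x,0)$ and $\gamma:=\ul m/4$. By Lemma \ref{corr},
there is a bounded $A$ with $A'+m\ge3\gamma$. Choose $\delta\in(0,1)$ such that
$f\le(\gamma-m)u$ for $u\in[0,\delta]$. If $\sigma\le\gamma$, then
$\tilde f\le(A'-\gamma)u$ for $u\in[0,\delta]$. Consequently, for
$\e_0\le\delta e^{-2\|A\|_\infty}$, the function
$\e_0e^{A(t)-A(s)-\gamma(t-s)}$ is a supersolution of the perturbed equation for
$t>s$. The same argument applies near $1$. We thus fix $\e_0>0$ such that, for
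small $\sigma$, the perturbed solutions equal to $\e_0$ and to $1-\e_0$ at time $s$
tend to $0$ and to $1$ respectively as $t-s\to+\infty$, uniformly in $s$ and $x$.

\emph{Step 2: an invariant class of profiles.}
Let $\kappa:=\kappa_1$. Call a datum at time $s$ \emph{good} if it is of the form
$\mathbf 1_{(-\infty,y)}$ or belongs to $\theta(s,\cdot)+\O_{\kappa/2}$. By
(\ref{elem}), all good data satisfy the assumptions of Lemma \ref{one} with the
same $\eta$. Lemmas \ref{one} and \ref{width} then provide $T\ge1$ and $\Lambda$
such that every unperturbed solution $u$ with a good datum at time $s$ satisfies,
for $t\ge s+T$,
$$w(t,\cdot)\in\O_\kappa,\qquad u\ge1-\tfrac{\e_0}2\ \text{ for }x<X(t)-\Lambda,
\qquad u\le\tfrac{\e_0}2\ \text{ for }x>X(t)+\Lambda.$$
Here $X(t)$ is the zero of $w(t,\cdot)$.

Let $\tilde u$ be the perturbed solution with the same datum. The function
$z:=\tilde u-u$ has zero initial datum and solves an admissible equation with a
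source term bounded by $\sigma$. The maximum principle and interior estimates give
$$|z|+|\partial_xz|\le C\sigma\quad\text{in }[s+T,s+2T]\times\R,$$
with $C$ independent of $\tilde f$, $s$ and the datum. We require
$C\sigma<\min(\kappa,\e_0)/2$.

For such $t$ and for $\lambda\in[0,1]$, the zeros of $(w+\lambda z)(t,\cdot)$ are
simple and, by (\ref{elem}), they lie in $(X(t)-1,X(t)+1)$. Their number does not
depend on $\lambda$. Thus $(\tilde u-\theta)(t,\cdot)\in\O_{\kappa/2}$, and its
zero $\tilde X(t)$ satisfies
\begin{equation}\label{rough}
\tilde u\ge1-\e_0\ \text{ for }x<\tilde X(t)-\Lambda-1,\qquad
\tilde u\le\e_0\ \text{ for }x>\tilde X(t)+\Lambda+1.
\end{equation}
In particular, $\tilde u(t,\cdot)$ is again a good datum. By iteration, these
properties hold for all $t\ge s+T$. The implicit function theorem and the Schauder
estimates give $|\tilde X'|\le C'$, with $C'$ independent of $s$ and of the datum.

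\emph{Step 3: conclusion.}
As in the proof of Theorem \ref{main}, choose the step datum at time $s$ in such a
way that $\tilde X(0)=0$, and let $s\to-\infty$ along a subsequence. We obtain an
entire solution $\tilde u$ of the perturbed equation and a $C'$-Lipschitz function
$\tilde X$ which satisfy (\ref{rough}) for all $t\in\R$.

Let $\e>0$. By Step 1, there is $S$ such that the perturbed solution equal to
$\e_0$ at any time $t-S$ is at most $\e/2$ at time $t$. Choose $r$ with
$4e^{MS-r}\le\e/2$. If $x>\tilde X(t)+\Lambda+1+C'S+r$, then
$\tilde u(t-S,\cdot)\le\e_0$ in $[x-r,x+r]$, and (\ref{loc}) yields
$\tilde u(t,x)\le\e$. The limit at $-\infty$ is treated in the same way. Hence
$\tilde u$ is a transition front.
\end{proof}

\appendix
\section{Appendix}

We state here the classical results on zeros used above. Part (i) of the first
lemma is Sturm's principle, see \cite{M,A}. For discontinuous data it follows by
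multiplying the datum by cut-off functions vanishing near the jumps and passing to
the limit. Part (ii) is due to Angenent \cite{A}.

\begin{lem}\label{zeros1}
Let $w\not\equiv0$ solve an admissible equation for $t>s$ and be bounded on bounded
time intervals.

(i) Suppose that $w$ has a piecewise continuous datum at time $s$. If $w(t,\cdot)$
takes nonzero values of alternating signs at points $x_0<\dots<x_k$, then
$w(s,\cdot)$ takes the same sequence of signs at some points $x_0'<\dots<x_k'$. In
particular, $Z(w(t,\cdot))\le Z(w(s,\cdot))$.

(ii) For each $t>s$, the zeros of $w(t,\cdot)$ are isolated. If $s<t_1<t_2$ and
$w\ne0$ on $[t_1,t_2]\times\{x_1,x_2\}$, the number of zeros of $w(t,\cdot)$ in
$[x_1,x_2]$ is nonincreasing in $t\in[t_1,t_2]$. If one of these zeros is multiple
at a time $t_0\in(t_1,t_2)$, this number is strictly smaller after $t_0$ than
before.
\end{lem}

The following consequence is also well known, see for instance \cite{DM}. We include
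the short argument.

\begin{lem}\label{zeros2}
Let $w$ be as in Lemma \ref{zeros1}. The times at which $w$ has a multiple zero in
a given compact interval form a locally finite subset of $(s,+\infty)$. If $w$ is a
$C^1_{loc}$ limit of functions $w_j$ having only simple zeros, then $w$ has only
simple zeros.
\end{lem}

\begin{proof}
Fix $t_0>s$ and enlarge the interval to $[x_1,x_2]$, in such a way that
$w(t,x_i)\ne0$ for $t$ near $t_0$. The number of zeros in $[x_1,x_2]$ is finite and
can drop only finitely many times. This proves the first assertion.

Suppose now that $w(t_0,\cdot)$ has a multiple zero in $[x_1,x_2]$. Choose
$t_1<t_0<t_2$, close to $t_0$, at which all the zeros in this interval are simple.
Their number is larger at $t_1$ than at $t_2$, and the same is true of $w_j$ for
large $j$. But $w_j$ has only simple zeros and does not vanish on
$[t_1,t_2]\times\{x_1,x_2\}$. By the implicit function theorem, its number of zeros
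in $[x_1,x_2]$ is constant, a contradiction.
\end{proof}

\end{document}
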